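\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}

\title{Checkerboards and flat foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the smallest square of paper, white on one side and black on the other, which folds flat into an $n\times n$ checkerboard has side $\Theta(n\log n)$. The best previous construction has side $n^2/4+O(n)$. Our construction applies to every two-coloring of the $n\times n$ grid, and it is seamless. The matching lower bound holds for arbitrary flat foldings, and for the perimeter of any simply connected polygonal sheet. As a consequence of its proof, a sheet of area $O(n^2)$ which folds into the checkerboard has perimeter $\Omega(n^2)$.
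\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{flat folding} of a sheet of paper is a piecewise isometric map from the sheet to the plane, together with a stacking of the layers in which the paper does not cross itself. If the two sides of the sheet have different colors, a flat folding seen from above shows a two-color picture. Every polygonal picture can be obtained in this way from a large enough square \cite{DDM}, and a basic question in origami design is how large the square has to be, see e.g.\ \cite{DO,LangBook}.

The \emph{checkerboard problem} is the classical test case. It asks for the least side $s(n)$ of a square which folds into an $n\times n$ checkerboard of unit cells. In traditional designs the boundary of the sheet runs along the lines where the color changes, and these lines have total length of order $n^2$. See \cite{Dureisseix} for a search among designs of this kind.

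For some years it was thought that a square of semiperimeter $n^2$ was necessary. In \cite{DDKL}, Demaine, Demaine, Konjevod and Lang observed that this bound holds in a restricted class of foldings, and then went below it with a construction of semiperimeter $n^2/2+O(n)$. Thus
\[
n\le s(n)\le n^2/4+O(n),
\]
the lower bound being trivial. To our knowledge the order of neither bound has been improved since, so that it was open whether $s(n)$ is quadratic, linear, or in between.

The purpose of this paper is to settle this question. We prove that
\begin{equation}\label{main}
\frac{n(\log_2n-8)}{768}\le s(n)\le n(60\log_2n+100).
\end{equation}
The upper bound (Theorem \ref{upper}) holds for every two-coloring of the cells, and each cell is covered by a single uncreased piece of paper. The lower bound (Theorem \ref{lower}) puts no restriction on the folding. In particular the checkerboard is, up to a constant factor, the most expensive of all $n\times n$ patterns.

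Our construction does not bring the boundary of the sheet to the color changes. We fold the square into two binary trees of flaps, one white on the outside and the other black, and weave the two trees so that the right leaf comes out on top of each cell. The crease pattern is a box-pleated instance of Lang's \emph{tree method} \cite{Lang,LangBook}, arranged like the H-tree of circuit layout \cite{Leiserson}. To show that its layers do not cross, we use an idea of Bern, Demaine, Eppstein and Hayes \cite{BDEH}: cut the sheet along a tree, stack the layers, and close the cuts in nested order.

The factor $\log n$ in the construction comes from the frames of paper which separate the subtrees, one family of frames for each scale. The lower bound says that something like these frames is present in every folding. A linking argument shows that, at each scale, the paper lying over horizontal and vertical strips of the board has many connected components. Each component produces closed level curves around visible points of the sheet, and the isoperimetric inequality limits how many such curves the sheet can hold.

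\subsection*{Organization of the paper}
Section \ref{sec:background} contains the definitions. In Section \ref{sec:upper} we construct the folding. Section \ref{sec:lower}, which is independent of Section \ref{sec:upper}, is devoted to the lower bound.

\section{Background on flat foldings}\label{sec:background}

A general reference for the mathematics of paper folding is \cite{DO}. A \emph{sheet} is a closed simple polygon $S\subset\R^2$. A \emph{folding map} is a continuous map $f:S\to\R^2$ which is an isometry on each polygon of some finite subdivision of $S$. These polygons are the \emph{faces}, and their sides are the \emph{edges}. Note that $f$ does not increase the length of paths. The images of the edges cut the plane into regions, and a \emph{layering} is a choice, for each region, of a linear order on the faces which cover it.

Let $\Pi:\R^3\to\R^2$ be the vertical projection. An embedding of $S$ in $\R^3$ is \emph{two-sided} if it extends to an embedding of $S\times[-1,1]$, called a collar. An \emph{$\eps$-realization} of a folding map with a layering is a two-sided embedding $F:S\to\R^3$ with two properties. First, $|\Pi\circ F-f|<\eps$. Second, a vertical line at distance more than $\eps$ from the images of the edges crosses once each face covering its region, in the order given by the layering. A \emph{flat folding} is a folding map with a layering which has an $\eps$-realization for every $\eps>0$. This follows Eppstein \cite{Epp19,Epp23}; the collar only serves to exclude wild embeddings. As usual we consider folded states only. For the existence of motions which reach them, see \cite{DDMO}.

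The two halves of the collar are the white and the black side of the paper. A face has its white side up if $f$ preserves orientation on it, and its black side up otherwise. An $n\times n$ \emph{pattern} is a coloring in white and black of the unit \emph{cells} of the \emph{board} $[0,n]^2$. A flat folding \emph{shows} the pattern if $f(S)$ is the board and, everywhere over each cell, the top face has the color of that cell up. It is \emph{seamless} if the top layer over each cell is a single unit square of paper on which $f$ is an isometry. We define $s(n)$ as the infimum of the sides of the squares which have a flat folding showing the checkerboard.

\section{From trees to patterns}\label{sec:upper}

In this section we prove the upper bound in \eqref{main}.

\begin{theorem}\label{upper}
Every $n\times n$ pattern is shown by a seamless flat folding of a square of side at most $n(60\log_2n+100)$. If $n$ is a power of $2$, the side can be taken to be at most $n(30\log_2n+20)$.
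\end{theorem}

Until the end of the proof we take $n=2^d$ with $d\ge1$. The folding map will be a composition
\[
S\ \xrightarrow{\ (\tau,v)\ }\ T\times[0,1]\ \xrightarrow{\ g\ }\ [0,n]^2,
\]
where $T$ is a metric tree.

\subsection{The crease pattern}

Let $w_k=3\cdot2^{\lceil k/2\rceil}$. Note that $w_0=3$ and that $w_k$ is even for $k\ge1$. We define by induction a rectangle
\[
M_k=K_k+[-w_k,w_k]^2
\]
centered at the origin, called the \emph{module} of order $k$. The closure of $M_k\setminus K_k$ is its \emph{frame}. The module contains a tree $\Gamma_k$, its \emph{slit}, which meets $\partial M_k$ only at the midpoint of the bottom side. This point is the \emph{mouth}. The slit is only a tool in the proof, and the paper is never cut.

Let $K_0=[-2,2]\times\{0\}$ and $\Gamma_0=\{0\}\times[-3,0]$. Suppose that $M_k$ has width $a_k$ and height $b_k$, with $a_k/2$ and $b_k/2$ odd. The \emph{corridor} $[-1,1]\times[-a_k/2,a_k/2]$ is then a column of $2\times2$ squares centered at points of $2\Z^2$. Attach a copy of $M_k$ along each long side of the corridor, turned by a right angle so that its mouth is at $(\pm1,0)$. The union of the corridor and the two copies is $K_{k+1}$, and the two copies are the \emph{children} of $M_{k+1}$. The slit $\Gamma_{k+1}$ consists of the slits of the children, the segment joining their mouths, and the vertical segment from the mouth of $M_{k+1}$ to the center of the top square of the corridor. See Figure \ref{fig:module}.

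\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.24]
\fill[gray!20] (-1,-5) rectangle (1,5);
\draw (-13,-11) rectangle (13,11);
\draw (-7,-5) rectangle (7,5);
\foreach \s in {-1,1}{
  \draw (\s,-5)--(\s,5);
  \draw (4*\s,-2)--(4*\s,2);
  \foreach \r in {-1,1}{
    \draw[dotted] (13*\s,11*\r)--(4*\s,2*\r)--(\s,5*\r);
  }
}
\foreach \y in {-3,-1,1,3}{\draw (-1,\y)--(1,\y);}
\draw[line width=1.8pt] (0,-11)--(0,4);
\draw[line width=1.8pt] (-4,0)--(4,0);
\end{tikzpicture}
\caption{\label{fig:module}The module $M_1$, with its two children on either side of the corridor (shaded). The slit is in bold.}
\end{figure}

We have $a_0=10$, $b_0=6$ and
\[
a_{k+1}=2b_k+2+2w_{k+1},\qquad b_{k+1}=a_k+2w_{k+1}.
\]
Hence the half-sides remain odd, and the children are centered at points of $2\Z^2$. The sums $\sigma_j=a_{2j}+b_{2j}$ satisfy $\sigma_j=2\sigma_{j-1}+30\cdot2^j+4$, so that $\sigma_j=2^j(30j+20)-4$.

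Let $M'=M_{2d}$. Let $M''$ be a copy of $M_{2d}$ whose outermost frame has been widened by $1$. Turn $M''$ so that its mouth is on its right side, and put its lower left corner at the upper right corner of $M'$. Both coordinates of the center of $M''$ are then equal to the odd number $\sigma_d/2+1$. The sheet $S$ is the smallest axis-parallel rectangle containing $M'$ and $M''$. It is a square of side
\begin{equation}\label{side}
\sigma_d+2<n(30d+20).
\end{equation}
It consists of $M'$, $M''$ and two \emph{spare rectangles}. The slits $\Gamma'$ and $\Gamma''$ of $M'$ and $M''$ have their mouths on $\partial S$. From now on a module means $M'$, $M''$ or one of their descendants.

The sheet is tiled by frames, corridor squares and spare rectangles. The \emph{rim} of a frame or of a corridor square is its outer boundary. The rim of a spare rectangle is the union of the two sides which it shares with $M'$ and $M''$. Let $u:S\to[0,\infty)$ be the continuous function which vanishes on $\partial M'\cup\partial M''$ and which on each tile is a constant plus the distance to the rim. Define also
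\[
v(x,y)=\begin{cases}
\dist(x,2\Z)&\text{if the nearest side of the rim is horizontal,}\\
\dist(y,2\Z)&\text{if the nearest side of the rim is vertical.}
\end{cases}
\]
Two tiles use the same formula along a common side. Inside a tile the formula changes along diagonals through corners of the rim. The two coordinates of such a corner have the same parity, so the formulas agree on these diagonals. Thus $v$ is continuous, and $(u,v)$ is a piecewise isometry. Every segment of a slit runs in the direction of the gradient of $u$. It lies on an even grid line in $M'$ and on an odd grid line in $M''$. Therefore
\begin{equation}\label{slitvalues}
v=0\ \text{ on }\Gamma',\qquad v=1\ \text{ on }\Gamma''.
\end{equation}
This difference will produce the two colors.

\subsection{The tree of strips}

The rooted tree $T$ has one arc $e_M$ for each module or spare rectangle $M$. The arcs of $M'$, $M''$ and the spare rectangles start at the root, and the arcs of the children of $M$ start at the end of $e_M$. The distance from the root is called \emph{depth}. The arc $e_M$ ends at the depth which is the maximum of $u$ on $M$ with its children removed.

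Thus $T$ consists of two spare arcs and two complete binary \emph{branches}, each with $n^2$ leaves. All the arcs have integer lengths. Since $u$ increases by $1$ inside a corridor square, the arc of a module of order $k\ge1$ has length at least $w_k$, and the arc of a module of order $0$, which we call a \emph{leaf}, has length $w_0-1=2$.

For $p\in S$, let $M$ be a smallest module or spare rectangle containing $p$, and let $\tau(p)$ be the point of depth $u(p)$ on the path from the root to the end of $e_M$. Then $(\tau,v):S\to T\times[0,1]$ is a continuous piecewise isometry. Note that a corridor, and the outermost unit of width in the frames of the two children, are sent to the last unit of the arc of the parent.

To keep track of layers we thicken the tree. Suppose that each arc $e$ is given a closed interval $\Theta_e\subset(0,1)$, so that arcs with the same starting point have disjoint intervals, contained in the interval of their parent if they have one. Let $U$ be the region of the $(\theta,t)$-plane formed by the \emph{base} $[0,1]\times[-1,0]$ and the rectangles $\Theta_e\times\{\text{depths of points of }e\}$. We call
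\[
Y=U\times[-1,2]
\]
a \emph{thickening} of $T\times[0,1]$, and write its coordinates as $(\theta,t,v)$. It has a natural projection $\rho:Y\to T\times[0,1]$. This sends the base to the root, sends $(\theta,t)$ in the rectangle of $e$ to the point of $e$ at depth $t$, and replaces $v$ with the nearest point of $[0,1]$.

\begin{proof}[Proof of Theorem \ref{upper}]
We use two lemmas, which are stated and proved in the next two subsections. Lemma \ref{base} gives embeddings $E$ of the sheet in a thickening $Y$ which approximate $(\tau,v)$. Lemma \ref{weave} gives the map $g$, and embeddings $H$ of $Y$ in $\R^3$ which approximate it. We apply the second lemma with the branch of $M'$ chosen for the white cells and the branch of $M''$ chosen for the black cells.

Let $f=g\circ(\tau,v)$ and $F=H\circ E$. Then $f$ is a folding map onto the board, $F$ is a two-sided embedding, and $|\Pi\circ F-f|<2\eps$ by parts (a) of the two lemmas. We include the slits and the integer level sets of $u$ among the edges of $f$. By parts (b), outside a small neighborhood of the edges, $\Pi\circ F-f$ has Lipschitz constant $O(\eta)$ on each face. We choose $\eta$ after $E$, so small that $\Pi\circ F$ is injective on this part of each face. Then $F$ induces a layering. There are finitely many layerings, so one of them occurs for arbitrarily small $\eps$, and with it $f$ is a flat folding.

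By parts (c), the top layer over each cell is one uncreased unit square. It shows one side of the paper over all the white cells and the other side over all the black cells. Turning the sheet over beforehand if necessary, we obtain the pattern. With \eqref{side} this proves the theorem for $n=2^d$, $d\ge1$.

The case $n=1$ is trivial. For any other $n$, choose $d$ with $n<2^d<2n$ and extend the pattern to the board of side $2^d$. After folding this larger pattern, fold the part $x>n$ and then the part $y>n$ behind, all layers together. The side of the sheet is at most $2n(30\log_2n+50)$.
\end{proof}

\subsection{From the square to the tree}

\begin{lemma}\label{base}
There is a thickening $Y$ such that for every $\eps>0$ there is a two-sided embedding $E:S\to Y$ with the following properties.
\begin{enumerate}
\item[(a)] $\rho\circ E$ is within $\eps$ of $(\tau,v)$.
\item[(b)] Outside the $\eps$-neighborhood of $\Gamma'\cup\Gamma''\cup\{u\in\Z\}$ we have $E=(\theta,u,v)$ for a Lipschitz function $\theta$.
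\item[(c)] Over the last unit square of $e\times[0,1]$, for a leaf $e$, consider a line parallel to the $\theta$-axis at distance more than $\eps$ from the sides of that square. Followed through $\Theta_e$ in either direction, it first crosses the paper transversally, in a unit square on which $(\tau,v)$ is an isometry. This square depends only on $e$ and on the direction. The line arrives on one side of the paper for all the leaves of $M'$, and on the other side for all the leaves of $M''$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first embed the sheet with its slits cut open, as the graph of a function, and then close the slits.

\smallskip
\textbf{Step 1: The thickening.} Let $\hat S$ be the closed disk obtained by cutting $S$ along $\Gamma'$ and $\Gamma''$. Remove from $\partial\hat S$ a short open arc around the lower left corner of $S$, where $u=0$. Parametrize the rest at constant speed by $\theta\in[0,1]$, and let $c(\theta)$ be the value of $u$ at the point with parameter $\theta$.

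For a module $M$, the boundary of $\hat S$ walks once around the slit of $M$, from one copy of its mouth to the other. Let $\Theta_{e_M}$ be the parameter interval of this walk. For a spare rectangle $M$, let $\Theta_{e_M}$ be the parameter interval of $M\cap\partial S$. These intervals define $U$ and $Y$. By the choice of the depths in $T$, the disk
\[
\Omega=\{(\theta,t):0\le\theta\le1,\ -1\le t\le c(\theta)\}
\]
is contained in $U$. The projection $U\to T$ sends $(\theta,c(\theta))$ to the value of $\tau$ at the point with parameter $\theta$.

\smallskip
\textbf{Step 2: A homeomorphism $\psi:\hat S\to\Omega$.} Send the boundary point with parameter $\theta$ to $(\theta,c(\theta))$, and the removed arc to the rest of $\partial\Omega$.

Let $t>0$ be a noninteger. A component of $\{u\ge t\}$ in $S$ is of one of three kinds. It may be a rectangle concentric with a module, which the slit enters at one point. It may be a square concentric with a corridor square, which the slit divides into one, two or four sectors. Or it may be a rectangle at a corner of $S$, inside a spare rectangle. In all cases, each component of $\{u\ge t\}$ in $\hat S$ is a disk bounded by one level arc of $u$ and one arc of $\partial\hat S$, and the latter is a component of $\{c\ge t\}$. So the level arcs of $u$ at level $t$ join the same pairs of boundary points as the horizontal chords of $\Omega$ at height $t$.

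Fix a small $\delta>0$. When $\dist(t,\Z)\ge\delta$, map each level arc at constant speed to the corresponding chord. What is left of $\hat S$ is a finite union of disks, whose boundaries have been mapped to the boundaries of the disks left in $\Omega$. Extend $\psi$ over these disks by arbitrary homeomorphisms. On each of them, $\tau$ and the projection of $\psi$ to $T$ take values in one component of the set of points of $T$ whose depth is within $\delta$ of a given integer. So they differ by at most $4\delta$. Elsewhere they agree.

The map $p\mapsto(\psi(p),v(p))$ now embeds $\hat S$ in $U\times[0,1]$, as a graph over $\Omega$.

\smallskip
\textbf{Step 3: Closing the slits.} A point $p\in\Gamma'$ has one, two or four copies on $\partial\hat S$. View their parameters as ideal points of the hyperbolic half-plane $\{(\theta,v):v<0\}$, and let $L(p)$ be their closed convex hull, ideal points included. It is a point, a semicircle or an ideal quadrilateral. Since $\Gamma'$ is a tree, the copies of two different points do not interlace, so the sets $L(p)$ are disjoint. Along a segment of $\Gamma'$ they form a continuous family of nested semicircles. Together they fill the half-disk $D'$ with diameter $\Theta_{e_{M'}}$. Define a continuous function $\chi$ on $D'$ by $\chi=u(p)$ on $L(p)$. Do the same for $\Gamma''$ in the half-plane $\{v>1\}$, which gives a half-disk $D''$.

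Let $\Sigma$ be the union of the graph of Step 2 with
\[
\{(\theta,\chi(\theta,v),v):(\theta,v)\in D'\cup D''\}.
\]
By \eqref{slitvalues}, the two new pieces are attached to the graph exactly along the banks of the slits. The rest of them lies in $\{v<0\}$ and $\{v>1\}$ respectively, so there are no other intersections. The points added over $L(p)$ lie in $Y$, and $\rho$ sends them to $(\tau(p),v(p))$.

Thus $\Sigma$ is the sheet with each segment of a slit widened to a band and each branch point widened to a quadrilateral. A thin neighborhood of a slit in $S$ has the same structure. Hence there is a homeomorphism $E:S\to\Sigma$ which equals $(\psi,v)$ outside the $\delta$-neighborhood of the slits, and which moves points by $O(\delta)$ once each $L(p)$ is collapsed back to $p$. For small $\delta$ this gives (a) and (b).

To see that $E$ is two-sided, put $\chi(\theta,v)=c(\theta)$ on $[0,1]^2$ and extend $\chi$ continuously to $\R^2$. The homeomorphism
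\[
(\theta,t,v)\mapsto\bigl(\theta,\ t-\chi(\theta,v)+\dist(v,[0,1]),\ v\bigr)
\]
of $\R^3$ takes $\Sigma$ to the graph of a continuous function over a disk in the $(\theta,t)$-plane, and such a graph has a collar. This also shows that, on the part of $\Sigma$ where $0<v<1$, it is always the same side of the paper which faces the direction of increasing $v$. Call it the upper side.

\smallskip
\textbf{Step 4: The leaves.} Consider a level arc of $u$ which is sent to the last unit of a leaf, away from the ends of that unit. It runs from one bank of the slit, around the segment $K_0$, to the other bank. Its image in the plane $\{t=\text{const}\}$ is the graph of a zigzag function $v(\theta)$ which goes back and forth between $0$ and $1$. A line parallel to the $\theta$-axis first crosses the first or the last segment of the zigzag. As the level varies, these segments sweep out the squares $[-1,0]\times[-1,0]$ and $[0,1]\times[-1,0]$ of $M_0$, on each of which $(\tau,v)$ is an isometry.

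In $M'$ the zigzag starts and ends at $v=0$, so from either direction the line arrives on the upper side. In $M''$ it starts and ends at $v=1$, so the line arrives on the other side. This proves (c).
\end{proof}

\subsection{From the tree to the board}

\begin{lemma}\label{weave}
Let $Y$ be a thickening, and choose for each cell one of the two branches of $T$. There is a continuous map $g:T\times[0,1]\to[0,n]^2$, isometric on each polygon of a finite subdivision, such that the following holds. For every $\eps>0$ and every small enough $\eta>0$ there is an embedding $H$ of a neighborhood of $Y$ in $\R^3$ with these properties.
\begin{enumerate}
\item[(a)] $|\Pi\circ H-g\circ\rho|<\eps$ on $Y$.
\item[(b)] Over each polygon, at distance more than $\eps$ from its sides, $\Pi\circ H-g\circ\rho$ has Lipschitz constant $O(\eta)$ as $\eta\to0$.
\item[(c)] Each cell is the isometric image of the last unit square of $e\times[0,1]$, for a leaf $e$ of the chosen branch. A vertical line through the cell, at distance more than $\eps$ from its sides and followed downwards, first meets $H(Y)$ in the part corresponding to that square. It crosses this part in a direction which, in the coordinates of $Y$, tends to that of the $\theta$-axis as $\eta\to0$.
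\end{enumerate}
\end{lemma}

\begin{proof}
We route the strips so that every cell has a side which no strip crosses. A leaf can then climb to the top along this side.

\smallskip
\textbf{Step 1: The routes.} Call the horizontal unit segment $[i-1,i]\times\{j\}$ \emph{blind} if $i+j$ is odd. Every cell has exactly one blind side. A common side of two cells which is not blind is a \emph{door}.

Divide the board into dyadic rectangles of order $k$, for $0\le k\le2d$, with width $2^{\lceil k/2\rceil}$ and height $2^{\lfloor k/2\rfloor}$. A rectangle of order $k\ge1$ has two halves of order $k-1$. Their common side is vertical or has length at least $2$, so it contains a door. Choose one and call it the \emph{hinge} of the rectangle. Inside such a rectangle one can move to an adjacent row through doors in at most two steps. So any two of its cells are joined within it by a path through doors with at most $\text{width}+2\cdot\text{height}\le w_k$ cells.

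\smallskip
\textbf{Step 2: The map $g$.} Each strip $e\times[0,1]$ is a row of unit squares, which we lay one after another. A square which starts on a side of a cell can be laid in that cell so as to end on any prescribed side. For the opposite side we lay it flat. For an adjacent side we fold it along a diagonal. For the same side we fold it in half, parallel to that side, and we say that the square is \emph{wasted}.

The four strips at the root start on the left side of the lower left cell. All squares of the spare strips are wasted in that cell. The first arc of each branch is assigned to the whole board. Suppose that an arc of order $k\ge1$ is assigned to a rectangle of order $k$, and that its strip starts on a side of a cell on the boundary of this rectangle. Take a shortest path in the rectangle, through doors, from that cell to a cell adjacent to the hinge. The strip has at least $w_k$ squares. Waste the surplus in the first cell, and then follow the path and end on the hinge. The two children start there, and are assigned to the two halves by a rule given in Step 3.

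In this way each cell receives one leaf of each branch, through a vertical side. Both squares of the leaf of the branch which was not chosen are wasted. For the chosen leaf, the first square turns to the blind side of the cell, and the second square goes back flat across the cell.

\smallskip
\textbf{Step 3: The embedding.} A cross-section $\{\text{point}\}\times[0,1]$ of a strip is mapped by $g$ injectively, onto a segment or an L-shaped curve. Fix a small $\delta>0$. We narrow the strips by means of a piecewise linear homeomorphism $[-1,2]\to[\delta,1-\delta]$ which is the identity on $[2\delta,1-2\delta]$. The narrowed cross-sections of a square stay at distance at least $\delta$ from the sides of its cell on which it neither starts nor ends. Now thicken each narrowed cross-section, by translating it along $\eta\theta\xi$ for $\theta\in\Theta_e$. Here $\xi$ is a horizontal vector, piecewise linear in the depth, which is transverse to the cross-section. In a turn we let it rotate through the direction which bisects the angle of the L. This embeds each slice $\Theta_e\times\{t\}\times[-1,2]$ of $Y$ in the plane, continuously in $t$.

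We put each slice in a horizontal plane. The two branches and the two spare strips get four disjoint ranges of heights. In each range the height is a strictly increasing function of the depth. Different slices at the same height then belong to arcs of the same order in the same branch, and these are assigned to rectangles with disjoint interiors.

At a hinge, the first slices of the two children lie side by side in the last slice of the parent. By a translation of size $O(\eta)$, spread along the strip of the parent, we arrange that the hinge runs between them. We assign each child to the half in which its first slice lies. This rule depends only on the routes and on the order of the intervals $\Theta_e$, and not on $\delta$ or $\eta$. All the slices of a child then lie in the interior of its rectangle, provided that a chosen leaf stops at distance $\delta/2$ from the blind side. So distinct slices are disjoint.

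The part of $Y$ over the base becomes a thin block standing just outside the left side of the lower left cell, below the four ranges. The four strips rise vertically from it, each to its own range, and use a depth $\delta$ to do so. We give the lowest range to the strip nearest to the board, the next range to the next strip, and so on. Then no strip meets a vertical part of another.

It remains to lift the last squares of the chosen leaves. When a chosen leaf has come to distance $\delta/2$ from the blind side of its cell, let it rise vertically to a height above the four ranges, again using a depth $\delta$. It meets nothing on the way: it is in the open cell, and every other strip which enters that cell stays at distance at least $\delta-O(\eta)$ from the blind side. Then let it go back across the cell, with constant $\xi$ and still gaining height, and stop just short of the opposite side. The lifted squares lie over different open cells, so they are disjoint.

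This defines an embedding $H$ of $Y$. The same construction with slightly larger slices extends it to a neighborhood of $Y$. Properties (a) and (b) hold for $\delta$ small, since apart from the terms of order $\eta$ we have modified $g$ only within $O(\delta)$ of the sides of the unit squares. On a lifted square, a vertical line is given by $v=\text{const}$ and $t\pm\eta|\xi|\theta=\text{const}$, where we take $\xi$ perpendicular to the cross-section. This gives (c).
\end{proof}

\section{From patterns to level curves}\label{sec:lower}

In this section we prove the lower bound in \eqref{main}. Call a pattern \emph{balanced} if every block $[2i,2i+2]\times[2j,2j+2]$ of the board has two cells of each color. The checkerboard is balanced, and so is the pattern of stripes of width $1$.

\begin{theorem}\label{lower}
Suppose that a sheet of area $A$ and perimeter $P$ has a flat folding which shows a balanced $n\times n$ pattern. Then
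\[
60\sqrt A+P\ \ge\ \frac{n(\log_2n-8)}{12}.
\]
\end{theorem}

For a square of side $s$ the left-hand side is $64s$, which gives the bound in \eqref{main}. For a general sheet it is less than $18P$, by the isoperimetric inequality.

\subsection{Loops around visible points}

In the interior of each cell choose a point which is not on the image of an edge. Fix an $\eps$-realization $F$, where $\eps<1/2$ is smaller than the distances from these points to the images of the edges and to the sides of the cells. The highest point of the paper over each chosen point is called \emph{marked}. There are $n^2$ marked points in $S$. Each is mapped by $f$ into its cell, and we give it the color of that cell.

Write $f=(f_1,f_2)$, and triangulate $S$ so that $f$ is affine on each triangle and the marked points are vertices. A number $t$ is \emph{regular} for $f_i$ if it is not the value of $f_i$ at a vertex. The level set $\{f_i=t\}$ then consists of arcs ending on $\partial S$ and of simple closed curves, which we call \emph{loops}. For a function $\Phi$ on loops we write
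\[
\int_{f_i}\Phi=\int_{\R}\ \sum_{\text{loops }\gamma\subset\{f_i=t\}}\Phi(\gamma)\,dt.
\]
Let $N(\gamma)$ be the number of marked points inside the loop $\gamma$.

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume $n>256$. We compare two estimates which are proved below. Lemma \ref{iso} gives $\int_{f_i}\sqrt N\le n\sqrt{A/\pi}$. Lemma \ref{scale} gives, for every positive even integer $R\le n/24$,
\begin{equation}\label{onescale}
\sum_{i=1}^2\int_{f_i}\min\Bigl(R,\frac{2N}{R}\Bigr)\ \ge\ \frac{n^2}{144}-\frac{nR}6-R^2-PR.
\end{equation}
We sum \eqref{onescale} over $R=2,4,\dots,2^J$, where $J=\lfloor\log_2(n/24)\rfloor$.

For $x>0$, the sum of $\min(R,x^2/R)$ over all powers of $2$ is at most $3x$. Indeed, if $R_0\le x<2R_0$, this sum is $2R_0+x^2/R_0$. With $x=\sqrt{2N}$, the left-hand sides therefore add up to at most $6\sqrt2\,n\sqrt{A/\pi}<5n\sqrt A$. On the right we have $\sum R\le n/12$ and $\sum R^2\le n^2/432$. Hence
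\[
5n\sqrt A+\frac{nP}{12}\ \ge\ \frac{n^2}{144}\Bigl(J-\frac73\Bigr)\ \ge\ \frac{n^2}{144}(\log_2n-8).\qedhere
\]
\end{proof}

The first estimate combines the isoperimetric inequality with the usual covering argument for maximal functions.

\begin{lemma}\label{iso}
For $i=1,2$ we have $\int_{f_i}\sqrt N\le n\sqrt{A/\pi}$.
\end{lemma}

\begin{proof}
Let $a(\gamma)$ be the area inside $\gamma$. For $r>0$, let $\mathcal L_r$ be the set of loops of $f_i$ with $N>r^2a$, and let $O_r\subset S$ be the union of their open interiors. The interiors of two loops are nested or disjoint. So a compact subset of $O_r$ is covered by finitely many disjoint interiors of loops of $\mathcal L_r$, and
\[
\area(O_r)\le\min(A,n^2/r^2).
\]
Each loop of $\mathcal L_r$ is contained in $O_r$, because it lies inside a nearby parallel loop which is also in $\mathcal L_r$. Since $|\nabla f_i|\le1$, the isoperimetric inequality and the coarea formula give
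\[
2\sqrt\pi\int_{f_i}\mathbf 1_{\mathcal L_r}\sqrt a\ \le\ \int_{f_i}\mathbf 1_{\mathcal L_r}\length\ \le\ \area(O_r).
\]
Integrate over $r\in(0,\infty)$. A loop belongs to $\mathcal L_r$ exactly when $r<\sqrt{N/a}$, so the left-hand side integrates to $2\sqrt\pi\int_{f_i}\sqrt N$. The integral of $\min(A,n^2/r^2)$ is $2n\sqrt A$.
\end{proof}

\subsection{Bands and linking}

Fix a positive even integer $R\le n/24$, and let $m=\lfloor n/(12R)\rfloor$. For $0\le k<2m$ let
\[
I_k=[(6k+2)R,(6k+3)R].
\]
For each of the two functions $f_i$ choose regular values
\[
t_k^-\in\bigl(6kR,(6k+1)R\bigr),\qquad t_k^+\in\bigl((6k+4)R,(6k+5)R\bigr).
\]
The integral over $t$ of the number of points of $\partial S$ where $f_i=t$ is at most $P$. We can therefore choose these values so that, in total, $f_i$ takes them at no more than $P/R$ points of $\partial S$.

A \emph{band} of type $(i,k)$ is a connected component of $\{t_k^-\le f_i\le t_k^+\}$. Bands of different types are counted as different. A band which meets $\partial S$ contains either all of $\partial S$, or an arc of $\partial S$ with both ends at the chosen levels. Hence
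\begin{equation}\label{boundarybands}
\text{at most }P/R+2\text{ bands meet }\partial S.
\end{equation}

An unfolded sheet would have only $4m$ bands. The next lemma shows that a sheet which displays both colors everywhere has many more. It is the only place where we use that the paper does not cross itself.

\begin{lemma}\label{rank}
For $0\le i,j<m$, let $p_{ij}$ be a white marked point with $f(p_{ij})\in I_{2i}\times I_{2j}$, and let $q_{ij}$ be a black marked point with $f(q_{ij})\in I_{2i+1}\times I_{2j+1}$. Then at least $m^2$ bands contain one of these points.
\end{lemma}

\begin{proof}
Let $Z\subset\R^{m\times m}$ be the space of arrays $(x_{ij})$ such that $\sum_{p_{ij}\in C}x_{ij}=0$ for every band $C$. Define $Z'$ in the same way from the points $q_{ij}$. No band contains points of both families, so the number of bands in the statement is at least $\operatorname{codim}Z+\operatorname{codim}Z'$. We claim that
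\begin{equation}\label{orth}
\sum_{i\le k,\ j\le l}x_{ij}\,y_{kl}=0\qquad\text{for all }x\in Z,\ y\in Z'.
\end{equation}
The matrix of this bilinear form is the tensor square of a triangular matrix with unit diagonal, so the form is nondegenerate. The claim thus gives $\dim Z+\dim Z'\le m^2$, which proves the lemma.

To prove \eqref{orth} we push paths off the paper. The open vertical ray above a marked point misses $F(S)$, and starts in the half of the collar which has the color of that point. Shrink the collar so that each of these rays misses the other half, and so that the points of the collar over any $p\in S$ project to within distance $1$ of $f(p)$. Let $W$ and $B$ be the white and black halves of the collar, with $F(S)$ removed. They are disjoint and contractible. Move each $F(p_{ij})$ slightly up its ray to a point $\tilde p_{ij}\in W$ which lies over the same two bands, and define $\tilde q_{ij}\in B$ likewise.

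Since $x\in Z$ and bands are path connected, there are real $1$-chains $\alpha_1,\alpha_2$ in $W$ with
\[
\partial\alpha_1=\partial\alpha_2=\sum x_{ij}\tilde p_{ij},
\]
where $\alpha_a$ is a combination of paths between the points $\tilde p_{ij}$, each lying over one band of $f_a$. In the same way $y$ gives chains $\beta_1,\beta_2$ in $B$ with boundary $\sum y_{kl}\tilde q_{kl}$. The intervals $[t_k^--1,t_k^++1]$ are disjoint, and they define $2m$ vertical and $2m$ horizontal strips in the plane. The chains $\alpha_1$ and $\beta_1$ project into the even and the odd vertical strips respectively. The chains $\alpha_2$ and $\beta_2$ project into the even and the odd horizontal strips.

Consider the Gauss map
\[
G:W\times B\to\mathbb S^2,\qquad G(w,b)=\frac{w-b}{|w-b|}.
\]
Its value is a pole exactly when $\Pi(w)=\Pi(b)$. This does not happen on the boundary of any of the four $2$-chains $\alpha_a\times\beta_b$, since the points $\tilde p_{ij}$ project outside the odd strips and the points $\tilde q_{kl}$ project outside the even strips. So $G$ has degrees $d_+(a,b)$ and $d_-(a,b)$ on $\alpha_a\times\beta_b$ at the north and south poles. They count with signs the crossings at which $\alpha_a$ passes over, respectively under, $\beta_b$. Up to a fixed sign, $d_+(a,b)-d_-(a,b)$ is the intersection number of the projections of $\alpha_a$ and $\beta_b$.

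The projections of $\alpha_a$ and $\beta_a$ are disjoint, so $d_\pm(a,a)=0$. As $W$ is contractible, $\alpha_2-\alpha_1=\partial\Delta$ for a $2$-chain $\Delta$ in $W$, and
\[
\partial(\Delta\times\beta_1)=(\alpha_2-\alpha_1)\times\beta_1+\Delta\times\partial\beta_1.
\]
No point of $W$ is directly above a point $\tilde q_{kl}$, so $G$ avoids the north pole on $\Delta\times\partial\beta_1$. It follows that $d_+(2,1)=d_+(1,1)=0$. Similarly $\beta_1-\beta_2$ bounds in $B$, and no point of $B$ is directly above a point $\tilde p_{ij}$, so $d_-(2,1)=d_-(2,2)=0$. Thus the projections of $\alpha_2$ and $\beta_1$ have intersection number zero.

On the other hand, this number depends only on the endpoints. The projection of $\tilde p_{ij}$ is to the left of the vertical strip $2k+1$ exactly when $i\le k$. The projection of $\tilde q_{kl}$ is above the horizontal strip $2j$ exactly when $j\le l$. So a path from $\tilde p_{ij}$ to $\tilde p_{i'j}$ in $\alpha_2$ and a path from $\tilde q_{kl}$ to $\tilde q_{kl'}$ in $\beta_1$ have, up to a fixed sign, the intersection number
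\[
(\mathbf 1_{i'\le k}-\mathbf 1_{i\le k})(\mathbf 1_{j\le l'}-\mathbf 1_{j\le l}).
\]
By bilinearity the total is the left-hand side of \eqref{orth}.
\end{proof}

\subsection{From bands to loops}

\begin{lemma}\label{scale}
Inequality \eqref{onescale} holds for every positive even integer $R\le n/24$.
\end{lemma}

\begin{proof}
For a band $C$ of type $(i,k)$, call a marked point of $C$ \emph{central} if $f_i$ maps it into $I_k$, and let $N_C$ be the number of central points of $C$. Put $\omega(N)=\min(1,2N/R^2)$.

Since the pattern is balanced, each block $I_k\times I_l$ has $R^2/2$ cells of each color. Choose each point of Lemma \ref{rank} uniformly at random among the marked points of the cells of the right color in its block. The probability that $C$ contains a chosen point is at most $\omega(N_C)$. Taking expectations in Lemma \ref{rank} and using \eqref{boundarybands}, we find
\begin{equation}\label{manybands}
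\sum_{C\cap\partial S=\emptyset}\omega(N_C)\ \ge\ m^2-\frac PR-2.
\end{equation}

Let $C$ be a band of type $(i,k)$ which does not meet $\partial S$. It is a connected planar surface bounded by loops at the levels $t_k^\pm$. Suppose that its outer boundary is at level $t_k^+$; the other case is symmetric. Let $p$ be a central point and let $t\in(f_i(p),t_k^+)$ be regular. The component of $C\cap\{f_i\le t\}$ which contains $p$ is bounded by loops at the levels $t$ and $t_k^-$. Those at level $t_k^-$ bound holes of $C$, so they do not surround $p$. Therefore the outer boundary of this component is a loop at level $t$ which lies in $C$ and surrounds $p$.

The interval $(f_i(p),t_k^+)$ has length at least $R$. So if $N_C(\gamma)$ denotes the number of central points of $C$ inside $\gamma$, then
\[
\int_{f_i}\mathbf 1_{\gamma\subset C}\,N_C(\gamma)\ \ge\ R\,N_C.
\]
The function $\omega$ is nondecreasing and concave with $\omega(0)=0$, and $N_C(\gamma)\le\min(N(\gamma),N_C)$. Hence $N_C\,\omega(N(\gamma))\ge N_C(\gamma)\,\omega(N_C)$, and
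\[
\int_{f_i}\mathbf 1_{\gamma\subset C}\,\omega(N)\ \ge\ R\,\omega(N_C).
\]
The bands of one function $f_i$ are disjoint. Summing over $C$, multiplying by $R$ and using \eqref{manybands}, we get
\[
\sum_{i=1}^2\int_{f_i}\min\Bigl(R,\frac{2N}R\Bigr)\ \ge\ R^2m^2-PR-2R^2.
\]
Since $Rm\ge n/12-R\ge0$, this implies \eqref{onescale}.
\end{proof}

The same estimates show that a quadratic perimeter is indeed necessary if one insists on using little paper.

\begin{corollary}
For every $K$ there is $c>0$ such that, for large $n$, a sheet of area at most $Kn^2$ which folds flat into the $n\times n$ checkerboard has perimeter at least $cn^2$.
\end{corollary}

\begin{proof}
Let $R_*=\min(n/24,\ n^2/(288P))$, and let $J$ be the number of powers of $2$ in $[2,R_*]$. Sum \eqref{onescale} over these values of $R$ only. Now $\sum PR\le n^2/144$, so the proof of Theorem \ref{lower} gives $5n\sqrt A\ge n^2(J-10/3)/144$. Hence $R_*$ is bounded in terms of $K$, and for large $n$ this bounds $n^2/P$.
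\end{proof}

We have not tried to optimize the constants in \eqref{main}. For powers of $2$, the side given by Theorem \ref{upper} is smaller than $n^2/4$ from $n=2048$ on, and the construction says nothing new about the $8\times8$ board.
\medskip

\noindent{\bf Question:} Does $s(n)/(n\log n)$ converge, and if so, what is its limit?

\end{document}
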